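# Partial regularity for the supercritical SQG equation down to α = 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let θ be a suitable weak solution of the surface quasi-geostrophic equation with dissipation $(-\Delta)^\alpha$, where $\frac13\le\alpha<\frac12$. We prove that its space-time singular set has zero $(5-6\alpha)$-dimensional Hausdorff measure, and has box-counting dimension at most $5-6\alpha$ away from the initial time. This proves the Hausdorff dimension bound $\frac{4-4\alpha}{2\alpha}$ conjectured by Colombo and Haffter, and shows that it is not optimal. It also extends almost everywhere smoothness from $\alpha>1/\sqrt6$ to $\alpha\ge1/3$. The proof adapts the method of Vasseur and Yang: a blow-up along mollified trajectories, combined with a maximal function over skewed cylinders.

## 1. Introduction

We study the surface quasi-geostrophic (SQG) equation on $(0,\infty)\times\mathbb R^2$,
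$$\partial_t\theta+u\cdot\nabla\theta+(-\Delta)^\alpha\theta=0,\qquad u=\mathcal R^\perp\theta=\nabla^\perp(-\Delta)^{-1/2}\theta,\qquad \theta(0)=\theta_0\in L^2. \tag{1.1}$$
Global regularity is known for $\alpha\ge\frac12$ [KNV, CV]. To our knowledge it is open in the supercritical range $\alpha<\frac12$.

### Previous results

Colombo and Haffter [CH1] introduced suitable weak solutions, showed that they exist for every $\theta_0\in L^2$, and proved the first theorem of Caffarelli–Kohn–Nirenberg type [CKN] for (1.1). For $\alpha>\frac{1+\sqrt{33}}{16}\approx0.42$, they bounded the Hausdorff dimension of the singular set, and its box-counting dimension away from $t=0$, by
$$\tfrac1{2\alpha}\big(\tfrac{1+\alpha}{\alpha}(1-2\alpha)+2\big).$$
They conjectured that the optimal estimate is
$$\dim_{\mathcal H}\operatorname{Sing}\theta\le\frac{4-4\alpha}{2\alpha}. \tag{1.2}$$

In [CH2] they proved $\dim_{\mathcal H}\operatorname{Sing}\theta\le\frac1{2\alpha^2}$, which is nontrivial for $\alpha>1/\sqrt6\approx0.41$. They left open both (1.2) and any improvement of the box-counting bound. These are the best results we know of.

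### New results

Hausdorff measures and dimensions refer to the Euclidean metric of space-time, as in (1.2).

**Theorem A.** *Let $\frac13\le\alpha<\frac12$, and let θ be a suitable weak solution of (1.1).*

1. *$\mathcal H^{5-6\alpha}(\operatorname{Sing}\theta)=0$. In particular, the regular points form an open set of full measure.*
2. *For every $t_0>0$, the set $\operatorname{Sing}\theta\cap\{t\ge t_0\}$ is compact, and its upper box-counting dimension is at most $5-6\alpha$.*

For $\alpha<\frac12$ we have
$$5-6\alpha<\frac{4-4\alpha}{2\alpha}<\frac1{2\alpha^2},$$
the first gap being $(1-2\alpha)(2-3\alpha)/\alpha$. Since (1.2) is trivial for $\alpha\le\frac25$, it now holds for all $\alpha\in(0,\frac12)$. For $\frac13\le\alpha\le\frac25$, Theorem A gives almost everywhere smoothness where even the conjecture gives no information.

We also obtain a scale-invariant estimate on derivatives of every order.

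**Theorem B.** *Under the same assumptions, for every $n\ge1$ and $\ell>0$,*
$$\big|\{(t,x)\notin\operatorname{Sing}\theta:\ t>\ell^{2\alpha},\ |\nabla^n\theta(t,x)|>C_n\ell^{1-2\alpha-n}\}\big|\le C\,\ell^{6\alpha-2}\|\theta_0\|_{L^2}^2 ,$$
*where $C$ depends only on α, and $C_n$ only on α and $n$.*

At $\alpha=\frac13$, the α derivatives controlled by the dissipation match the critical Hölder exponent $1-2\alpha$. We make no claim below this value, and we do not claim that $5-6\alpha$ is optimal. The paper [CH1] also conjectures a stronger version of (1.2), for coverings by straight parabolic cylinders. We do not prove that version.

### Method

We follow the scheme that Vasseur and Yang [VY], building on [V, Y], used for second derivatives of Navier–Stokes solutions:

- blow up along a trajectory of the mollified velocity;
- prove a local theorem whose only smallness assumption has the scaling of the dissipation;
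- return to a global estimate through a maximal function over the resulting skewed cylinders.

Moving frames also appear in [CV, CW2, CH1].

For SQG, the obstacle identified in [CH1, CH2] is that the local $L^2$ energy does not control its own cubic flux. Higher powers of θ do control their fluxes, but they scale worse.

Our new ingredient is to use cylinders of a *fixed duration* $\ell^{2\alpha}$ and of *all widths* $A\ell$, $A\ge1$. On the cylinder of width $A\ell$ we measure θ in units of $A\ell^{1-2\alpha}$. The factor $A$ in the drift then cancels the factor $1/A$ in the gradient of the cutoff, so the $L^4$ energy estimate is uniform in $A$. For very large $A$, smallness is automatic because θ is bounded. We propagate it down to $A=1$, assuming only that a maximal function of the quadratic dissipation is small. A Kato-type time weight lets us do this without shrinking the time interval.

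## 2. Setting

Throughout,
$$\gamma=2\alpha\in[\tfrac23,1),\qquad \kappa=1-\tfrac1{2\gamma}\in[\tfrac14,\tfrac12),\qquad \beta=\tfrac{1+\gamma}2\in(\gamma,1).$$
Implicit constants depend only on γ unless indicated. We write $\Lambda^\gamma=(-\Delta)^\alpha$, so that
$$\Lambda^\gamma g(y)=c_\gamma\int\frac{g(y)-g(y')}{|y-y'|^{2+\gamma}}dy',\qquad \mathcal D(g,h)=\frac{c_\gamma}2\iint\frac{(g(y)-g(y'))(h(y)-h(y'))}{|y-y'|^{2+\gamma}}dy\,dy'$$
are the operator and its Dirichlet form.

Let $B_r$ be the **square** $(-r,r)^2$, and let $|\cdot|_\infty$ be the maximum norm. Fix an even $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$. Put $\phi_r=r^{-2}\phi(\cdot/r)$ and $\langle g\rangle_r=\int g\phi_r$. Fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$, and put $\chi_A=\chi(\cdot/A)$.

### 2.1 Suitable solutions

We use only the following properties of a suitable weak solution.

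**(S1)** θ is bounded and weakly continuous with values in $L^2$, solves (1.1) in distributions, and satisfies $\int_0^\infty\mathcal D(\theta,\theta)\,dt\le\frac12\|\theta_0\|_2^2$.

**(S2)** θ is bounded on $[t_0,\infty)\times\mathbb R^2$ for every $t_0>0$.

**(S3)** For all $M\in\mathbb R$ and all $0\le\psi\in C_c^\infty((0,\infty)\times\mathbb R^2)$,
$$4\int\mathcal D\big(\theta,\psi(\theta-M)^3\big)\,dt\le\iint(\theta-M)^4(\partial_t\psi+u\cdot\nabla\psi).$$

The solutions of [CH1, Definition 3.4] have these properties, and they exist for all $\theta_0\in L^2$ by [CH1, Theorem 3.6]. Property (S2) is the bound $\|\theta(t)\|_\infty\lesssim t^{-1/\gamma}\|\theta_0\|_2$ of [CW2, Theorem 2.1], as used in [CH1, CH2].

Property (S3) is their local energy inequality of order four. They state it using the Caffarelli–Silvestre extension $\theta^*$ [CS] on $\{x_3>0\}$. With $\vartheta=\theta^*-M$ and a test function $\Psi=\psi(t,x)\omega(x_3)$, where ω is a cutoff equal to $1$ near $0$, it gives
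$$c\iint x_3^{1-\gamma}\big(12\vartheta^2|\nabla\vartheta|^2\Psi+\nabla(\vartheta^4)\cdot\nabla\Psi\big)\le\iint(\theta-M)^4(\partial_t\psi+u\cdot\nabla\psi)$$
after one integration by parts. Here $c$ is the normalizing constant of the extension. The left side is $4c\iint x_3^{1-\gamma}\nabla\theta^*\cdot\nabla(\Psi\vartheta^3)$, which equals the left side of (S3).

A point is *regular* if all spatial derivatives of θ are bounded in some space-time neighbourhood of it. The remaining points form the relatively closed set $\operatorname{Sing}\theta$. This agrees with [CH1, CH2], where regularity is equivalent to a local $L^\infty_tC^\sigma_x$ bound with $\sigma>1-\gamma$ [CH1, Lemma B.1].

### 2.2 Moving frames

The field $u*\phi_r$ is divergence free, bounded, and Lipschitz in $x$, uniformly in time. Its flow therefore preserves area. For $z=(t,x)$, let $X_r(\cdot\,;z)$ be its trajectory with $X_r(t;z)=x$.

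A *frame* is a triple $(z,\ell,A)$ with $\ell>0$, $t>\ell^\gamma$ and $A\in\mathcal A=\{1,4,4^2,\dots\}$. For $s\in[0,1]$, put $t_s=t-(1-s)\ell^\gamma$ and
$$\Theta(s,y)=\ell^{\gamma-1}\theta\big(t_s,X_{A\ell}(t_s;z)+\ell y\big),$$
$$m(s)=\frac{\langle\Theta\rangle_A}{A},\qquad f=\frac\Theta A-m,\qquad b=\mathcal R^\perp\Theta-\langle\mathcal R^\perp\Theta\rangle_A .$$
Then $f$ is bounded, $\langle f\rangle_A=0$, and
$$\partial_sf+\operatorname{div}(bf)+\Lambda^\gamma f=-m',\qquad m'=\int f\,b\cdot\nabla\phi_A-\int f\Lambda^\gamma\phi_A. \tag{2.1}$$
In particular, $m$ is Lipschitz. For Lipschitz $\psi\ge0$ with compact support in $(0,1)\times\mathbb R^2$, we also have
$$4\int\mathcal D(f,\psi f^3)\,ds\le\iint \big[f^4(\partial_s\psi+b\cdot\nabla\psi)-4m'f^3\psi\big]. \tag{2.2}$$

To see this, first extend (S3) to Lipschitz test functions by mollification. After the change of variables it holds for $\Theta/A-M$ with drift $b$. Take a partition of unity in time by hat functions $\omega_i$ with nodes $s_i$. Apply the inequality with $M=m(s_i)$ and test function $\psi\omega_i$, and sum over $i$. The expression $\sum_i(\Theta/A-m(s_i))^4\omega_i'$ is a difference quotient. It converges boundedly and a.e. to $-4m'f^3$ as the mesh tends to zero. The other terms converge because $m$ is continuous. This gives (2.2).

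To each frame we attach the functions
$$a(s)=\|f(s)\|_{L^4(B_{4A})},\qquad w(s)=\|f(s)\|_{L^5(B_{4A})},\qquad \tau(s)=A^{3/2}\int_{B_{4A}^c}\frac{|f(s,y)|}{|y|^3}dy.$$
The spatial norms are **not** normalized by area. We then define the finite numbers
$$W=\Big(\int_0^1s^{4\kappa}w^5\,ds\Big)^{1/5},\qquad S=\|s^\kappa a\|_{L^2(ds/s)+L^4(ds/s)}+\|\tau\|_{L^2(ds)} .$$
The first norm in $S$ is the infimum of $\|a_1\|_{L^2(ds/s)}+\|a_2\|_{L^4(ds/s)}$ over all $a_1,a_2\ge0$ with $s^\kappa a\le a_1+a_2$ on $(0,1)$.

Put $\mu=(a+\tau)+(a+\tau)^2$. Since $\kappa<\frac12$, Hölder's inequality gives
$$\|a+\tau\|_{L^2(ds)}\lesssim S,\qquad \|\mu\|_{L^1(ds)}\lesssim S+S^2. \tag{2.3}$$

## 3. Estimates uniform in the width

All constants in this section are independent of the frame. Write $f^{\rm in}=f\mathbf 1_{B_{4A}}$ and $f^{\rm out}=f-f^{\rm in}$.

**Lemma 1 (localization).** *On $(0,1)\times B_{3A}$ we have $b=A(v_1+v_2)$, where $v_1=\mathcal R^\perp f^{\rm in}-\langle\mathcal R^\perp f^{\rm in}\rangle_A$ and, for all $k\ge0$,*
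$$\|v_1\|_{L^4(B_{3A})}\lesssim a,\qquad\|v_1\|_{L^5(B_{3A})}\lesssim w,\qquad|\nabla^kv_2|\lesssim_kA^{-k-1/2}\tau .$$
*On the same set,*
$$\partial_sf+\operatorname{div}(bf)+\Lambda^\gamma f^{\rm in}=q,\qquad|\nabla^kq|\lesssim_kA^{-k-1/2}\mu. \tag{3.1}$$
*Finally,*
$$H:=[\Lambda^\gamma,\chi_A]f-\chi_Am'=[\Lambda^\gamma,\chi_A]f^{\rm in}+\chi_Aq\quad\text{satisfies}\quad\|H\|_{L^4(\mathbb R^2)}\lesssim\mu. \tag{3.2}$$

*Proof.* The operator $\mathcal R^\perp$ maps $L^\infty$ to BMO modulo constants and annihilates constants. Hence $v_2=\mathcal R^\perp f^{\rm out}-\langle\mathcal R^\perp f^{\rm out}\rangle_A$. For $k\ge1$, on $B_{3A}$,
$$|\nabla^kv_2|\lesssim_k\int|f^{\rm out}||y'|^{-2-k}dy'\lesssim A^{-k-1/2}\tau.$$
The case $k=0$ follows from $\langle v_2\rangle_A=0$. The bounds on $v_1$ follow from the Calderón–Zygmund and Hölder inequalities.

On $B_{3A}$, let
$$J=-\Lambda^\gamma f^{\rm out}=c_\gamma\int f^{\rm out}(y')|y-y'|^{-2-\gamma}dy'.$$
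The same argument gives $|\nabla^k(J-\langle J\rangle_A)|\lesssim_kA^{-\gamma-k-1/2}\tau$ for $k\ge0$. By (2.1), the equation in (3.1) holds with
$$q=J-m'=J-\langle J\rangle_A-\int f\,b\cdot\nabla\phi_A+\int f^{\rm in}\Lambda^\gamma\phi_A .$$
By Hölder's inequality, the last two terms are $O(A^{-1}a(a+\tau))$ and $O(A^{-\gamma-1/2}a)$. This proves (3.1).

For the last claim,
$$[\Lambda^\gamma,\chi_A]g(y)=c_\gamma\int\frac{\chi_A(y)-\chi_A(y')}{|y-y'|^{2+\gamma}}\,g(y')\,dy'. \tag{3.3}$$
Thus $[\Lambda^\gamma,\chi_A]f^{\rm out}=\chi_AJ$, which gives the identity in (3.2). The kernel in (3.3) is bounded by $C\min(1,|y-y'|)|y-y'|^{-2-\gamma}$, which is integrable because $\gamma<1$. So the commutator is bounded on every $L^p$, uniformly in $A$, and (3.2) follows. ∎

**Lemma 2 (nearby trajectories).** *There is $c_0\in(0,1)$ with the following property. Let $0<\rho\le1$ and $S\le c_0\rho^{1/2}$. Let $X'$ be a trajectory of $u*\phi_{\rho A\ell}$, and put*
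$$Y(s)=\ell^{-1}\big(X'(t_s)-X_{A\ell}(t_s;z)\big).$$
*If $Y(s_0)\in B_A$ for some $s_0\in[0,1]$, then $|Y(s)-Y(s_0)|_\infty\le A/100$ for all $s\in[0,1]$.*

*Proof.* We have $\dot Y=(b*\phi_{\rho A})(s,Y)$. While $Y\in B_{2A}$, Lemma 1 gives $|\dot Y|\lesssim A\rho^{-1/2}(a+\tau)$. Conclude by (2.3) and continuity. ∎

**Lemma 3 (energy estimate).** *Suppose $S\le1$. Put $F=s^\kappa\chi_Af$ and*
$$Z^4=\sup_{0<s\le1}\|F(s)\|_4^4+\int_0^1\mathcal D(F,F^3)\,ds .$$
*Then*
$$Z+\Big(\int_0^1s^{4\kappa}\int_{B_{2A}}|f|^5\,dy\,ds\Big)^{1/5}\lesssim S+W^{5/4}. \tag{3.4}$$

*Proof.* By (S1) and (S2), $Z$ is finite. In (2.2), take ψ to be $s^{4\kappa}\chi_A^4$ times an approximation of $\mathbf 1_{(0,s_1)}(s)$. Use the identity
$$\mathcal D(f,s^\kappa\chi_AF^3)=\mathcal D(F,F^3)-s^\kappa\int F^3[\Lambda^\gamma,\chi_A]f .$$
We obtain
$$\tfrac14\|F(s_1)\|_4^4+\int_0^{s_1}\mathcal D(F,F^3)\le\int_0^{s_1}\!\!\int\Big(\frac\kappa sF^4+s^\kappa F^3H+s^\kappa F^3f\,b\cdot\nabla\chi_A\Big).$$
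This holds for a.e. $s_1$, and then for all $s_1\in(0,1]$ by weak lower semicontinuity.

Let $N(s)=\|F(s)\|_4$. If $s^\kappa a\le a_1+a_2$, then $N\le\min\{Z,2\max(a_1,a_2)\}$, so $N^4\le4Z^2a_1^2+16a_2^4$. Therefore
$$I:=\int_0^1N^4\,\frac{ds}s\lesssim Z^2S^2+S^4 .$$
By Lemma 1, $|b\cdot\nabla\chi_A|\lesssim(|v_1|+\tau)\mathbf 1_{B_{3A}}$. This is where the factors $A$ and $1/A$ cancel. The spatial integrals of the last two terms are thus bounded by $C(Z^3\mu+s^{4\kappa}w^5)$. Using (2.3),
$$Z^4\lesssim Z^2S^2+S^4+Z^3S+W^5 .$$
Young's inequality gives $Z\lesssim S+W^{5/4}$.

For real $\xi,\zeta$ we have the elementary inequalities
$$(\xi-\zeta)(\xi^3-\zeta^3)\ge\tfrac34(\xi|\xi|-\zeta|\zeta|)^2,\qquad(\xi-\zeta)(\xi^3-\zeta^3)\ge\tfrac14(\xi-\zeta)^4. \tag{3.5}$$
The first gives $\|F|F|\|_{\dot H^{\gamma/2}}^2\lesssim\mathcal D(F,F^3)$. Apply the embedding $\dot H^{\gamma/2}\subset L^{4/(2-\gamma)}$ to $F|F|$ and interpolate with $L^2$. This yields
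$$\|F\|_5^5\lesssim N^{1+4\kappa}\,\mathcal D(F,F^3)^{1-\kappa},\qquad\|F\|_{4+2\gamma}^{4+2\gamma}\lesssim N^{2\gamma}\,\mathcal D(F,F^3). \tag{3.6}$$
By Hölder's inequality in time,
$$\int_0^1s^{-\kappa}\|F\|_5^5\,ds\lesssim Z\,I^\kappa Z^{4(1-\kappa)}\lesssim(Z+S)^5 .$$
Since $s^{-\kappa}|F|^5=s^{4\kappa}|f|^5$ on $B_{2A}$, this proves (3.4). ∎

We now define the quantity whose smallness will be assumed. With $r=s^{1/\gamma}$, set
$$g(s)^2=\int_{B_{4A}}\int_{\mathbb R^2}\frac{|f(s,y)-f(s,y')|^2}{(r+|y-y'|)^{2+\beta}}dy'dy,\qquad P^2=\int_0^1r^{2\gamma-2+\beta}g(s)^2\,\frac{ds}s. \tag{3.7}$$

**Lemma 4.** $S\lesssim P+P^{1/6}W^{5/6}$.

*Proof.* Since $\langle f\rangle_A=0$, we can write $f(y')=\int(f(y')-f(y))\phi_A(y)dy$. The Cauchy–Schwarz inequality gives
$$\tau\lesssim A^{-1/2}g\,\Big(A^2\int_{B_{4A}^c}|y'|^{\beta-4}dy'\Big)^{1/2}\lesssim A^{(\beta-1)/2}g\le g .$$
As $r^{2\gamma-2+\beta}/s=r^{\gamma+\beta-2}\ge1$, we get $\|\tau\|_{L^2(ds)}\lesssim P$.

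Next fix $s$ and subdivide $B_{4A}$ dyadically. Let $\Pi_\rho$ denote averaging over the squares of side $\rho=8A\,2^{-j}$, and let $\rho_0$ be the side length in $(r/2,r]$. The spatial norms below are over $B_{4A}$. For $\rho\ge\rho_0$, Jensen's inequality gives
$$\|f-\Pi_\rho f\|_2\lesssim\rho^{\beta/2}g.$$
The function $\Pi_\rho f-\Pi_{2\rho}f$ is constant on squares of side ρ, so
$$\|\Pi_\rho f-\Pi_{2\rho}f\|_4\le\rho^{-1/2}\|\Pi_\rho f-\Pi_{2\rho}f\|_2\lesssim\rho^{(\beta-1)/2}g .$$
These bounds sum geometrically because $\beta<1$. Interpolation between $L^2$ and $L^5$ gives
$$\|f-\Pi_{\rho_0}f\|_4\lesssim(r^{\beta/2}g)^{1/6}w^{5/6}.$$
Also, $\langle f\rangle_A=0$ implies $a\lesssim\|f-c\|_4$ for every constant $c$. Taking $c=\Pi_{8A}f$, we find
$$a\lesssim r^{(\beta-1)/2}g+(r^{\beta/2}g)^{1/6}w^{5/6}.$$
Equivalently,
$$s^\kappa a\lesssim G+G^{1/6}V^{5/6},\qquad G=s^\kappa r^{(\beta-1)/2}g,\qquad V=s^\kappa r^{1/10}w .$$
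Since $s^\kappa r^{1/2}=s$, we have $\|G\|_{L^2(ds/s)}=P$ and $\|V\|_{L^5(ds/s)}=W$. Finally, Hölder's inequality gives $\|G^{1/6}V^{5/6}\|_{L^4(ds/s)}\le P^{1/6}W^{5/6}$. ∎

**Proposition 5 (descent in the width).** *For every $\varepsilon\in(0,1)$ there is $\eta=\eta(\varepsilon,\gamma)>0$ with the following property. Let $A_0\in\mathcal A$, and suppose $P(z,\ell,A)\le\eta$ for all $A\ge A_0$ in $\mathcal A$. Then*
$$S(z,\ell,A)+W(z,\ell,A)\le\varepsilon\qquad\text{for all }A\ge A_0\text{ in }\mathcal A .$$

*Proof.* We suppress $z$ and $\ell$. Suppose $A\ge4$ and $S(A)\le c_0/2$. Apply Lemma 2 with $\rho=\frac14$ to the trajectory $X_{A\ell/4}(\cdot\,;z)$. Since $Y(1)=0$, we get
$$|X_{A\ell/4}(t_s;z)-X_{A\ell}(t_s;z)|_\infty\le A\ell/100\qquad(0\le s\le1). \tag{3.8}$$
The function attached to the frame $(z,\ell,A/4)$ is
$$4\big(f(s,Y(s)+y)-(f*\phi_{A/4})(s,Y(s))\big),$$
and $Y(s)+B_A\subset B_{2A}$. So Lemma 3 gives, with some $C_1\ge1$,
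$$W(A/4)\le C_1\big(S(A)+W(A)^{5/4}\big). \tag{3.9}$$

Choose $\delta\le\varepsilon/2$ with $C_1\delta^{1/4}\le\frac12$. By Lemma 4, choose η so that $P\le\eta$ and $W\le\delta$ imply $S\le\min\{\delta/(2C_1),c_0/2\}$. Then, for $A\ge4A_0$, (3.9) shows that $W(A)\le\delta$ implies $W(A/4)\le\delta$.

By (S2),
$$W(A)\lesssim A^{-3/5}\ell^{\gamma-1}\|\theta\|_{L^\infty([t-\ell^\gamma,t]\times\mathbb R^2)}\to0\qquad\text{as }A\to\infty .$$
Downward induction gives $W(A)\le\delta$ for all $A\ge A_0$. By the choice of η, also $S(A)\le\delta$. ∎

## 4. Regularity at width one

In this section $A=1$, and we write $E=E(z,\ell)=S(z,\ell,1)+W(z,\ell,1)$.

**Proposition 6.** *There is $\varepsilon_1>0$ such that $E(z,\ell)\le\varepsilon_1$ implies, for all $n\ge1$,*
$$|\nabla^n\theta(t',x')|\le C_n\ell^{1-\gamma-n}\quad\text{if }\ t-\tfrac18\ell^\gamma\le t'\le t,\ \ x'\in X_\ell(t';z)+B_{\ell/20}. \tag{4.1}$$

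The proof is an excess decay argument in the spirit of [CH1], followed by a local version of the bootstrap of [CW1]. Our excess differs from that of [CH1], so we give the details. Let $Q=(\frac12,1)\times B_{1/2}$.

**Step 1: approximation.** *There is $\nu>0$ such that, if $E\le1$ and $0<\rho\le\frac12$, then $f=h+e$ on $Q$ with*
$$|h|+|\nabla h|\lesssim E,\qquad\|e\|_{L^5(Q)}\lesssim(\rho^\nu+\rho^{-3}E)E. \tag{4.2}$$

By (2.1) and (3.2),
$$(\partial_s+\Lambda^\gamma)(\chi f)=H-\chi\operatorname{div}(bf).$$
Let $p_s$ be the kernel of $e^{-s\Lambda^\gamma}$. It is a probability density and satisfies the standard bounds $|\nabla^kp_s(y)|\lesssim(s^{1/\gamma}+|y|)^{-2-k}$ for $k=0,1$. Define
$$h_0(s)=p_{s-1/4}*(\chi f)(\tfrac14)+\int_{1/4}^sp_{s-s'}*H(s')\,ds'.$$

Lemma 3 gives $\|\chi f(\frac14)\|_1\lesssim E$. By (3.1)–(3.3), and because $\chi=1$ on $B_2$,
$$\|H\|_{L^1(\mathbb R^2)}+\|H\|_{C^1(B_{3/2})}\lesssim\mu.$$
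Split $H$ with a cutoff that is supported in $B_{3/2}$ and equals $1$ on $B_{5/4}$. Use $\|p_s\|_1=1$ for the inner part. Use the kernel bounds for the outer part and for the initial term. This gives $|h_0|+|\nabla h_0|\lesssim E$ on $(\frac12,1)\times B_1$.

Set $h=h_0*\phi_\rho$. On $Q$,
$$e=f-h=\big(\chi f-(\chi f)*\phi_\rho\big)+(\chi f-h_0)*\phi_\rho .$$
By Duhamel's formula and Lemma 1, the second term is bounded pointwise by
$$C\rho^{-3}\|bf\|_{L^1((0,1)\times B_3)}\lesssim\rho^{-3}E^2.$$
For the first term, Jensen's inequality and the second inequality in (3.5) give
$$\|F-F*\phi_\rho\|_{L^4_{s,y}}^4\lesssim\rho^\gamma\int_0^1\mathcal D(F,F^3)\,ds\lesssim\rho^\gamma E^4 .$$
By (3.6), $\|F\|_{L^{4+2\gamma}_{s,y}}\lesssim E$. Since $4<5<4+2\gamma$, interpolation proves (4.2).

**Step 2: change of frame.** *Let $(s_0,y_0)\in[\frac34,1]\times B_{1/8}$ and $z'=(t_{s_0},X_\ell(t_{s_0};z)+\ell y_0)$. Let $0<\lambda\le\frac1{64}$ and $E\le c_0\lambda^{1/2}$. If $f=h+e$ on $Q$ with $|h|+|\nabla h|\le L$, then*
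$$E(z',\lambda\ell)\le C\lambda^{\gamma/2}(L+E)+C_\lambda\|e\|_{L^5(Q)}. \tag{4.3}$$

By Lemma 2, the trajectory $X_{\lambda\ell}(\cdot\,;z')$ has frame coordinate $Y(s)\in B_{1/4}$. The function attached to the frame $(z',\lambda\ell,1)$ is
$$\tilde f(\tilde s,\tilde y)=\lambda^{\gamma-1}\big(f(s,Y+\lambda\tilde y)-(f*\phi_\lambda)(s,Y)\big),\qquad s=s_0-(1-\tilde s)\lambda^\gamma .$$
Here $s>\frac12$ because $\lambda^\gamma\le\frac1{16}$, and $Y+B_{4\lambda}\subset B_{1/2}$. Hence
$$\tilde a+\tilde w\le C\lambda^\gamma L+C_\lambda\|e(s)\|_{L^5(B_{1/2})}.$$
The new tail is
$$\tilde\tau=\lambda^\gamma\int_{y\notin Y+B_{4\lambda}}\frac{|f(s,y)-(f*\phi_\lambda)(s,Y)|}{|y-Y|^3}dy .$$
Splitting this integral into $B_{1/2}$ and its complement gives
$$\tilde\tau\le C\lambda^\gamma\big(L\log\tfrac1\lambda+a(s)+\tau(s)\big)+C_\lambda\|e(s)\|_{L^5(B_{1/2})}.$$
Since $4\kappa\ge1$,
$$E(z',\lambda\ell)\le\|\tilde a\|_{L^4(d\tilde s)}+\|\tilde w\|_{L^5(d\tilde s)}+\|\tilde\tau\|_{L^2(d\tilde s)}.$$
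By (2.3), $\|a+\tau\|_{L^2(d\tilde s)}\lesssim\lambda^{-\gamma/2}E$. This proves (4.3).

**Step 3: Hölder continuity.** For $E\le c_0\lambda^{1/2}$, Steps 1 and 2 with $z'=z$ give
$$E(z,\lambda\ell)\le\big(C\lambda^{\gamma/2}+C_\lambda\rho^\nu+C_\lambda\rho^{-3}E\big)E .$$
Note that $\frac\gamma2>\gamma-\frac12>0$. Choose λ, then ρ, then $\varepsilon_0$ small, depending only on γ, so that in every frame of width one
$$E(z,\ell)\le\varepsilon_0\quad\Longrightarrow\quad E(z,\lambda\ell)\le\lambda^{\gamma-1/2}E(z,\ell). \tag{4.4}$$

Now use Step 2 with ratio $\frac1{64}$, $h=0$ and $e=f$. If $\varepsilon_1$ is small, it gives $E(z',\ell/64)\le CE\le\varepsilon_0$ for every $z'$ as in Step 2. Iterating (4.4) at $z'$ yields
$$E(z',\lambda_j\ell)\lesssim\lambda_j^{\gamma-1/2},\qquad\lambda_j=\lambda^j/64.$$
Apply Lemma 3 in the frame $(z',\lambda_j\ell,1)$, at its final time. We obtain
$$\inf_{c\in\mathbb R}\Big(\lambda_j^{-2}\int_{y_0+B_{\lambda_j}}|f(s_0,y)-c|^4dy\Big)^{1/4}\lesssim\lambda_j^{1-\gamma}\lambda_j^{\gamma-1/2}=\lambda_j^{1/2}.$$
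Lemma 3 also gives $\|f(s_0)\|_{L^4(B_2)}\lesssim1$. By Campanato's criterion,
$$\sup_{3/4\le s\le1}\|f(s)\|_{C^{1/2}(B_{1/10})}\lesssim1. \tag{4.5}$$

**Step 4: higher derivatives.** Suppose $f$ is bounded in $L^\infty([s_1,1];C^\sigma(B_R))$, where $\sigma\ge\frac12$ is not an integer and $R\le\frac1{10}$. We show that on smaller cylinders with the same final time, $f$ is bounded in $L^\infty C^{\sigma'}$ for every non-integer $\sigma'\le\sigma+\gamma-\frac12$. Constants in this step may depend on σ, the cylinders and the assumed bound.

Take $R'<R''<R$. Let $\xi(s,y)$ be a smooth cutoff that vanishes near $s=s_1$ and has spatial support in $B_{R'}$. Let $f_1=\tilde\xi f$, where $\tilde\xi\in C_c^\infty(B_R)$ equals $1$ near $\overline{B_{R''}}$.

The field $U_1=\mathcal R^\perp f_1$ is divergence free and bounded in $C^\sigma(\mathbb R^2)$. By Lemma 1, $b-U_1$ is smooth on $B_{R''}$, with $C^k$ norms $\lesssim_k a+\tau$. Cutting off its stream function gives a divergence-free field $U_2$ on $\mathbb R^2$ with the same bounds, equal to $b-U_1$ on $B_{R'}$.

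Put $U=U_1+U_2$ and $\Phi=\xi f$. By (3.1),
$$\partial_s\Phi+\operatorname{div}(U\Phi)+\Lambda^\gamma\Phi=f_1(\partial_s\xi+U\cdot\nabla\xi)+[\Lambda^\gamma,\xi]f_1+\xi\big(q-\Lambda^\gamma(f^{\rm in}-f_1)\big).$$
The first two terms on the right have $C^\sigma$ norm $\lesssim1+a+\tau$. For the commutator this follows from formula (3.3) and $\|\xi-\xi(\cdot+\zeta)\|_{C^\sigma}\lesssim\min(1,|\zeta|)$. The last term has $C^k$ norm $\lesssim_k\mu$ for every $k$.

For $j\ge0$, let $\Phi_j=\Delta_j\Phi=K_j*\Phi$ be the Littlewood–Paley piece at frequency $|\cdot|\approx2^j$. Since $\operatorname{div}U=0$,
$$\big(\Delta_j\operatorname{div}(U\Phi)-U\cdot\nabla\Phi_j\big)(y)=\int\nabla K_j(\zeta)\cdot\big(U(y-\zeta)-U(y)\big)\big(\Phi(y-\zeta)-\Phi(y)\big)d\zeta .$$
By Taylor's formula, for $|\zeta|\le1$ the product of increments is a polynomial in ζ plus
$$O\big(|\zeta|^{\sigma+1/2}+(a+\tau)|\zeta|^{\sigma+1}\big).$$
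The kernel $\nabla K_j$ annihilates polynomials and decays rapidly beyond the scale $2^{-j}$. Hence
$$\|\partial_s\Phi_j+U\cdot\nabla\Phi_j+\Lambda^\gamma\Phi_j\|_\infty\lesssim2^{-j\sigma}\big(2^{j/2}+a+\tau+2^{-j}\mu\big). \tag{4.6}$$

We now use a frequency-localized maximum principle, as in [WZ]. Let $M_j(s)=\|\Phi_j(s)\|_\infty$. This maximum is attained at some $y_*$, and by symmetry we may assume $\Phi_j(s,y_*)=M_j(s)$. Take a real Schwartz function $k_0$ with $\int k_0=1$ and Fourier support so close to $0$ that $k_0(2^j\cdot)*\Phi_j=0$. Then
$$M_j=\int4^jk_0(2^j\zeta)\big(\Phi_j(y_*)-\Phi_j(y_*-\zeta)\big)d\zeta\lesssim2^{-j\gamma}\Lambda^\gamma\Phi_j(y_*),$$
because the increments are nonnegative and $|k_0(\zeta)|\lesssim|\zeta|^{-2-\gamma}$.

By the equation, $s\mapsto\Phi_j(s)$ is Lipschitz with values in $H^2\subset C_0$. So for a.e. $s$ both $\Phi_j$ and $M_j$ are differentiable, and $M_j'=\partial_s\Phi_j(s,y_*)$. Since $\nabla\Phi_j(s,y_*)=0$, the quantity $M_j'+c2^{j\gamma}M_j$ is bounded above by the right side of (4.6). Integrating from $M_j(s_1)=0$ and using (2.3),
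$$M_j\lesssim2^{-j\sigma}\big(2^{j(1/2-\gamma)}+2^{-j\gamma/2}+2^{-j}\big)\lesssim2^{-j(\sigma+\gamma-1/2)} .$$
This is the claimed gain.

Starting from (4.5), finitely many iterations bound any given $\nabla^nf$ on $[\frac78,1]\times B_{1/20}$. Rescaling gives (4.1), and Proposition 6 is proved. ∎

## 5. The maximal function

Let η be given by Proposition 5 with $\varepsilon=\min\{\varepsilon_1,c_0/2\}$. Define
$$\Omega_\ell=\Big\{z=(t,x):\ t>\ell^\gamma,\ \ \sup_{A\in\mathcal A}P(z,\ell,A)>\eta\Big\}.$$
Propositions 5 and 6 give the local theorem:
$$\text{if }t>\ell^\gamma\text{ and }z\notin\Omega_\ell,\text{ then (4.1) holds.} \tag{5.1}$$

To estimate $|\Omega_\ell|$, put $\delta_\zeta\theta(t,x)=\theta(t,x+\zeta)-\theta(t,x)$ and
$$d(\ell)=\int_0^\infty\!\!\iint\frac{|\delta_\zeta\theta(t,x)|^2}{|\zeta|^{2+\gamma}}\min\Big\{\Big(\frac{|\zeta|}\ell\Big)^{3\gamma-2},\Big(\frac\ell{|\zeta|}\Big)^{\beta-\gamma}\Big\}\,d\zeta\,dx\,dt .$$
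The minimum is at most $1$ and tends to $0$ as $\ell\to0$. If $\gamma>\frac23$, its sum over dyadic $\ell$ is bounded uniformly in ζ. So (S1) gives
$$d(\ell)\lesssim\|\theta_0\|_2^2,\qquad\lim_{\ell\to0}d(\ell)=0,\qquad\sum_{j\ge1}d(2^{-j})<\infty\ \text{ if }\gamma>\tfrac23. \tag{5.2}$$

**Proposition 7.** $|\Omega_\ell|\lesssim\ell^{3\gamma-2}d(\ell)$.

*Proof.* We use a covering argument for skewed cylinders, modelled on [Y]. Proposition 5 takes the place of the admissibility condition imposed there.

Fix $t>\ell^\gamma$. With $r=s^{1/\gamma}$, define a measure on $(0,1)\times\mathbb R^2$ by
$$d\Gamma_t=\ell^{2\gamma-4}\Big(\int\frac{r^{2\gamma-2+\beta}\,|\delta_\zeta\theta(t_s,x')|^2}{(r+|\zeta|/\ell)^{2+\beta}}d\zeta\Big)\frac{ds}s\,dx'.$$
Changing variables in (3.7) gives
$$P((t,x),\ell,A)^2=(A\ell)^{-2}\,\Gamma_t\big(T(x,A)\big), \tag{5.3}$$
where $T(x,A)$ is the skewed cylinder
$$T(x,A)=\{(s,x'):\ 0<s<1,\ x'\in X_{A\ell}(t_s;t,x)+B_{4A\ell}\}.$$

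Let $\|\Gamma_t\|$ be the total mass of $\Gamma_t$, and let $\Omega_\ell(t)$ be the time slice of $\Omega_\ell$. We claim that
$$|\Omega_\ell(t)|\lesssim\eta^{-2}\|\Gamma_t\|. \tag{5.4}$$
We may assume $\|\Gamma_t\|<\infty$. By (5.3), each $x\in\Omega_\ell(t)$ then has a largest $A_x\in\mathcal A$ with $P((t,x),\ell,A_x)>\eta$, and the $A_x$ are bounded. Proposition 5 gives $S((t,x),\ell,A)\le c_0/2$ for all $A\ge4A_x$. So (3.8) holds for all these $A$.

Suppose that $T(x_1,A_{x_1})$ and $T(x_2,A_{x_2})$ meet at a time $s_0$, with $A_{x_2}\le A_{x_1}$. Put $A_*=16A_{x_1}$. Summing (3.8) over the widths from $4A_{x_i}$ to $A_*$ gives
$$|X_{A_{x_i}\ell}(t_s;t,x_i)-X_{A_*\ell}(t_s;t,x_i)|_\infty\le A_*\ell/75,\qquad i=1,2 .$$
Therefore
$$|X_{A_*\ell}(t_{s_0};t,x_1)-X_{A_*\ell}(t_{s_0};t,x_2)|_\infty\le\big(\tfrac12+\tfrac2{75}\big)A_*\ell .$$
Apply Lemma 2 with $\rho=1$ in the frame $((t,x_1),\ell,A_*)$, and evaluate at $s=1$. It yields
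$$|x_1-x_2|_\infty<A_*\ell=16A_{x_1}\ell.$$
Thus disjoint squares $x+B_{16A_x\ell}$ have disjoint cylinders $T(x,A_x)$.

By Vitali's lemma, there is a countable disjoint family of these squares, with centres $x_i$, whose fivefold dilates cover $\Omega_\ell(t)$. By (5.3),
$$|\Omega_\ell(t)|\lesssim\sum_i(A_{x_i}\ell)^2\le\eta^{-2}\sum_i\Gamma_t\big(T(x_i,A_{x_i})\big)\le\eta^{-2}\|\Gamma_t\| .$$
This proves (5.4).

Since $0<2\gamma-2+\beta<2+\beta$, for $\rho>0$ we have
$$\int_0^1\frac{r^{2\gamma-2+\beta}}{(r+\rho)^{2+\beta}}\frac{dr}r\lesssim\min\{\rho^{2\gamma-4},\rho^{-2-\beta}\}=\rho^{-2-\gamma}\min\{\rho^{3\gamma-2},\rho^{\gamma-\beta}\}.$$
Integrate (5.4) over $t>\ell^\gamma$. For fixed $s$ the map $t\mapsto t_s$ is a translation, and $ds/s=\gamma\,dr/r$. Taking $\rho=|\zeta|/\ell$ above, we get
$$|\Omega_\ell|\lesssim\ell^{2\gamma-4}\,\ell^{2+\gamma}\,d(\ell)=\ell^{3\gamma-2}d(\ell).\qquad∎$$

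## 6. Proofs of the theorems

**Proof of Theorem B.** By (5.1), the set in question is contained in $\Omega_\ell$. Apply Proposition 7 and (5.2). ∎

**Proof of Theorem A.** Fix $t_0>0$. Let $\Sigma=\operatorname{Sing}\theta\cap\{t\ge t_0\}$, and let $\Sigma_r$ be its Euclidean $r$-neighbourhood. Constants may now depend on θ and $t_0$.

We have $|\mathcal R^\perp\phi_\ell(x)|\lesssim(\ell+|x|)^{-2}$. Also, $\theta(t)$ is bounded in $L^2\cap L^\infty$ for $t\ge t_0/2$. Hence there is $K\ge1$ such that
$$\|u(t)*\phi_\ell\|_\infty\le K\log(1/\ell)\qquad(t\ge t_0/2,\ \ell\le e^{-1}).$$
For small $\ell$, put
$$r=\frac{\ell}{50K\log(1/\ell)} .$$
For $z'=(t',x')$, define
$$\Psi_\ell(z')=\big(t'+\tfrac1{16}\ell^\gamma,\ X_\ell(t'+\tfrac1{16}\ell^\gamma;z')\big).$$
This map is injective and preserves space-time Lebesgue measure.

We claim that $\Psi_\ell(\Sigma_r)\subset\Omega_\ell$ for small $\ell$. Let $z'$ be within distance $r$ of a point $(t_*,x_*)\in\Sigma$, and put $z=\Psi_\ell(z')$. The trajectory $X_\ell(\cdot\,;z)$ passes through $z'$. Therefore
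$$|t_*-t'|<\tfrac1{16}\ell^\gamma,\qquad|x_*-X_\ell(t_*;z)|\le r+Kr\log(1/\ell)<\ell/20 .$$
So the singular point $(t_*,x_*)$ lies in the interior of the region in (4.1). By (5.1), $z\in\Omega_\ell$, as claimed.

Proposition 7 now gives
$$|\Sigma_r|\lesssim\ell^{3\gamma-2}d(\ell)\lesssim r^{3\gamma-2}\big(\log\tfrac1\ell\big)^{3\gamma-2}d(\ell). \tag{6.1}$$

A maximal $2r$-separated subset of Σ has at most $Cr^{-3}|\Sigma_r|$ points. So Σ is covered by $n(r)$ balls of radius $2r$, where
$$n(r)\,r^{5-3\gamma}\lesssim\big(\log\tfrac1\ell\big)^{3\gamma-2}d(\ell). \tag{6.2}$$
In particular, the closed set Σ is bounded, and hence compact. Every small $r$ arises from some $\ell\ge r$, and $d$ is bounded. Thus (6.2) bounds the upper box-counting dimension of Σ by $5-3\gamma=5-6\alpha$. This proves part 2.

For part 1, take $\ell=2^{-j}$. If $\gamma=\frac23$, the right side of (6.2) is $d(2^{-j})$, which tends to $0$ by (5.2). If $\gamma>\frac23$, then $\sum_jd(2^{-j})<\infty$, so $\liminf_j j\,d(2^{-j})=0$. Since $3\gamma-2<1$, the right side of (6.2) tends to $0$ along a subsequence.

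In both cases $\mathcal H^{5-3\gamma}(\Sigma)=0$. Taking the union over $t_0=1/k$, $k\in\mathbb N$, completes the proof. ∎
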